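\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Counting quadrilaterals by the spectral radius:\\ the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract:}
Let $f(m)$ be the least number of 4-cycles in a graph $G$ with $m$ edges and spectral radius $\lambda(G)>\sqrt m$. Ning and Zhai proved that $f(m)\ge m^2/2000$ for large $m$, and Li, Liu and Zhang proved that $f(m)=(\frac18+o(1))m^2$. We show that, for large $m$, every $m$-edge graph with $\lambda(G)\ge\sqrt m$ other than a star has at least $3\binom{\lambda(G)}{4}$ copies of $C_4$. Equality holds exactly when $m=r^2$ and $G$ is $K_r$ with $\binom{r+1}2$ pendant edges at one vertex. Hence the second-order term of $f(m)$, asked for by Li, Lin, Liu and Zhang, is $-\frac34m^{3/2}$. We also determine the third-order term, which oscillates with the fractional part of $\sqrt m$, and the exact value of $f(m)$ for every large square $m$.

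\section{Introduction}
This article concerns the number of 4-cycles forced by a lower bound on the spectral radius $\lambda(G)$ in terms of the size of $G$. We write $c_4(G)$ for the number of 4-cycles in $G$, and we ignore isolated vertices.

The star with $m$ edges has spectral radius $\sqrt m$ and no 4-cycle. Nikiforov \cite{N09} proved that for $m\ge10$ every other $m$-edge graph with $\lambda(G)\ge\sqrt m$ contains a 4-cycle. Zhai, Lin and Shu \cite{ZLS21} found a large $K_{2,t}$ under the same condition. Ning and Zhai then introduced the function
$$f(m)=\min\{c_4(G): e(G)=m,\ \lambda(G)>\sqrt m\}$$
and found its order of magnitude.

\begin{thm}[\cite{NZ}]
If $G$ has $m\ge3.6\times10^9$ edges, is not a star, and satisfies $\lambda(G)\ge\sqrt m$, then $c_4(G)\ge m^2/2000$.
\end{thm}

They also gave a construction with $\frac18m^2-\frac14m^{3/2}+O(m)$ copies of $C_4$, and asked for the limit of $f(m)/m^2$. This was answered by Li, Liu and Zhang.

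\begin{thm}[\cite{LLZ}]
$f(m)=(\frac18+o(1))m^2$.
\end{thm}

The constant $\frac18$ is attained by very different graphs, such as cliques with extra edges and books $K_2\vee\overline{K_t}$. Li, Lin, Liu and Zhang \cite{LLLZ} extended the asymptotic result to $K_{t,t}$ and $C_{2t}$, and in their concluding remarks they raised the following problem.

\begin{prob}[\cite{LLLZ}]\label{prob}
Determine the second-order term of $f(m)$.
\end{prob}

For $r\ge3$, let $Q_r$ be obtained from $K_r$ by attaching $\binom{r+1}2$ pendant edges to one vertex. Graphs of this shape are called pineapples. Li \cite{L26} recently used $Q_r$ minus a pendant edge to show that his bound on the maximum degree of a graph with $\lambda(G)>\sqrt m$ is sharp.

\begin{pro}\label{pine}
$e(Q_r)=r^2$, $\lambda(Q_r)=r$ and $c_4(Q_r)=3\binom r4$.
\end{pro}
\begin{proof}
Give weight $1$ to the vertex carrying the pendant edges, $\frac12$ to the other clique vertices, and $\frac1r$ to the leaves. This is a positive eigenvector with eigenvalue $r$. The two counts are immediate.
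\end{proof}

Our main result says that $Q_r$ is the extremal graph. For real $t$ put
$$g(t)=t(t-1)(t-2)(t-3),\qquad\text{so that}\qquad 3\binom t4=\frac{g(t)}8.$$

\begin{thm}\label{main}
Let $m$ be sufficiently large, and let $G$ be a graph with $m$ edges which is not a star. If $\lambda(G)\ge\sqrt m$, then
$$c_4(G)\ge3\binom{\lambda(G)}4\ge3\binom{\sqrt m}4=\frac{m^2-6m^{3/2}+11m-6m^{1/2}}8.$$
The first inequality is an equality if and only if $m=r^2$ and $G\cong Q_r$ for some integer $r$.
\end{thm}

The next theorem measures the gap between this bound and $f(m)$ for all large $m$. Let $\varphi$ be the continuous function of period $1$ with
$$\varphi(\tau)=2\sqrt\tau\,(1-\tau)(2-\sqrt\tau)\qquad(0\le\tau\le1).$$

\begin{thm}\label{third}
As $m\to\infty$,
$$f(m)=\frac18m^2-\frac34m^{3/2}+\frac{11+\varphi(\sqrt m)}8\,m+o(m).$$
\end{thm}

This solves Problem \ref{prob} and gives one further term. Since $f$ is defined by a strict inequality, $Q_r$ does not compete for $f(r^2)$. That value can nevertheless be found exactly.

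\begin{thm}\label{square}
$f(r^2)=3\binom r4+r-2$ for every sufficiently large integer $r$.
\end{thm}

Two ideas in the proofs come from earlier work. We apply the eigenvalue equation twice at a vertex of largest Perron weight, a standard device also used in \cite{NZ,L26}. We also separate localized from delocalized Perron vectors, as in \cite{LLZ,LLLZ}. The main new tool is a counting inequality (Lemma \ref{count}) which is tight for every $Q_r$.

We now fix some notation. For a vertex set $X$, let $e(X)$ be the number of edges inside $X$, let $N_X(u)$ be the set of neighbors of $u$ in $X$, and let $d_X(u)=|N_X(u)|$. We write $\one_X$ for the indicator vector of $X$, and $y(X)=\sum_{u\in X}y_u$ for a vector $y$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix, and $J$ is the all-ones matrix.

Section \ref{sec2} contains the counting inequality. In Section \ref{sec3} we prove a key lemma and deduce Theorem \ref{main}. Theorems \ref{third} and \ref{square} are proved in Section \ref{sec4}, and Section \ref{sec5} lists what remains open.

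\section{Preliminaries}\label{sec2}
We need two classical bounds, due to Stanley and to Hong.

\begin{lem}[\cite{S87}]\label{stanley}
Every graph $F$ satisfies $e(F)\ge\binom{\lambda(F)+1}2$, with equality only if $F$ is a complete graph together with isolated vertices.
\end{lem}

\begin{lem}[\cite{H88}]\label{hong}
If $F$ has no isolated vertices, then $\lambda(F)^2\le2e(F)-|V(F)|+1$.
\end{lem}

Hong's bound is usually stated for connected graphs. The form above follows because each further component has at least half as many edges as vertices.

Call $G$ \emph{admissible} if it is connected, is not a star, and satisfies $e(G)\le\lambda^2$, where $\lambda=\lambda(G)$. The following notation is used for every admissible graph.

Let $x$ be the Perron vector, scaled so that its largest entry is $x_v=1$. Let $F$ be $G-v$ with its isolated vertices removed; $F$ has at least one edge. Put $U=V(F)$, $S=U\cap N_G(v)$ and $W=U\setminus S$, and let $A$ be the adjacency matrix of $F$. Restricting $x$ to $U$, define vectors on $U$ by
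$$y=Ax,\qquad p=A\one_S,\qquad \bar p=A\one_W,\qquad d=p+\bar p.$$
Thus $d$ is the degree vector of $F$. Finally, set
\begin{gather*}
k=y(S),\qquad s=y(W),\qquad Z=\|y\|^2,\qquad D=p^Ty,\qquad\delta=D/Z,\\
\theta=\lambda-\delta,\qquad \Pi=\|p-\delta y\|^2,\qquad\kappa=k-\binom{\theta+1}2.
\end{gather*}
For $G=Q_r$ we have $\delta=2$ and $s=\Pi=\kappa=0$.

\begin{lem}\label{basic}
Every admissible graph has the following properties.
\begin{enumerate}
\item[(i)] $y=\lambda x-\one_S$, $0<y_u\le\lambda$ and $Ay=\lambda y-p$. Moreover, $y^TAy=\theta Z$, $\|Ay\|^2=\theta^2Z+\Pi$ and $\|p\|^2=\delta D+\Pi$.
\item[(ii)] $e(F)\le k\le\lambda^2$, and $k=e(F)$ if and only if $e(G)=\lambda^2$. Moreover,
$$k+s=\sum_{uw\in E(F)}(x_u+x_w)\le2e(F).$$
\item[(iii)] $D=\lambda k-2e(S)\ge(\lambda-2)k$ and $\bar p^Ty=\lambda s-e(S,W)$.
\item[(iv)] $0\le\theta\le\lambda(F)$ and $\kappa\ge0$. Also $(\theta+1)y_u\le k+s+\sqrt\Pi$ for all $u\in U$.
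\end{enumerate}
\end{lem}
\begin{proof}
(i) The first identity is the eigenvalue equation on $U$, and applying $A$ to it gives $Ay=\lambda y-p$. The rest follows because $Ay=\theta y-(p-\delta y)$ and $p-\delta y$ is orthogonal to $y$.

(ii) We have $\lambda^2=\sum_{u\in N_G(v)}\lambda x_u=d_G(v)+k$ and $e(G)=d_G(v)+e(F)$. Also $k+s=\one_U^TAx$.

(iii) Use $y=\lambda x-\one_S$ together with $p^Tx=k$ and $\bar p^Tx=s$.

(iv) By (i), $\theta$ is a Rayleigh quotient of $A$ at a positive vector. So $\kappa\ge0$ by (ii) and Lemma \ref{stanley}. Finally,
$$\lambda y_u=(Ay)_u+p_u\le(k+s-y_u)+\delta y_u+\sqrt\Pi.\qedhere$$
\end{proof}

Let $d_G(u,w)$ be the number of common neighbors of $u$ and $w$ in $G$. Define a symmetric matrix $P$ on $U$ by
$$P_{uw}=\max\{d_G(u,w)-1,0\}\quad(u\ne w),\qquad P_{uu}=\max\{p_u-1,0\}.$$
For distinct $u,w\in U$ we have $d_G(u,w)=(A^2)_{uw}+\one_S(u)\one_S(w)$. Hence, entrywise,
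\begin{equation}\label{entry}
P\ge A^2-I-\diag(\bar p)-(J-\one_S\one_S^T).
\end{equation}
Put
$$\beta=\frac{y^TPy}Z,\qquad\Theta=\Big\|P-\frac\beta Zyy^T\Big\|^2,\qquad\sigma=\frac1Z\Big(\sum_{u\in U}\bar p_uy_u^2+2ks+s^2\Big).$$

\begin{lem}\label{count}
Every admissible graph satisfies $\theta^2-1-\sigma\le\beta\le\sqrt{8c_4(G)}$ and
\begin{equation}\label{master}
8c_4(G)\ge\beta^2+2\delta D-4k+\theta^2-1+2\Pi+\Theta.
\end{equation}
\end{lem}
\begin{proof}
The lower bound on $\beta$ follows from \eqref{entry} and $\|Ay\|^2\ge\theta^2Z$.

Counting 4-cycles by their diagonals gives $8c_4(G)=\sum d_G(u,w)(d_G(u,w)-1)$, summed over ordered pairs of distinct vertices of $G$. Pairs containing a leaf of $G$ contribute nothing, and $d_G(v,u)=p_u$ for $u\in U$. Therefore
$$8c_4(G)=\sum_{u\ne w\in U}(P_{uw}^2+P_{uw})+2\sum_{u\in U}p_u(p_u-1).$$
Moreover,
$$\sum_{u\ne w\in U}P_{uw}\ge\sum_{u\ne w\in S}(A^2)_{uw}=\sum_{u\in U}p_u(p_u-1).$$
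Thus
$$8c_4(G)\ge\|P\|^2+\sum_{u\in U}\big(3p_u(p_u-1)-P_{uu}^2\big),\qquad\text{where }\|P\|^2=\beta^2+\Theta.$$
Each term of the last sum is nonnegative, which gives the upper bound on $\beta$. Each term is also at least $2p_u^2-p_u-1$. To obtain \eqref{master}, use $\|p\|^2=\delta D+\Pi$, $p(U)\le2k$, and the bound $|U|\le2k+1-\theta^2$ given by Lemma \ref{hong}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{A key lemma}
All three theorems rest on the following stability statement. Asymptotic notation refers to a sequence of graphs with $\lambda\to\infty$, and we put $\xi=\theta-(\lambda-2)=2-\delta$.

\begin{lem}\label{key}
Consider a sequence of admissible graphs with $\lambda\to\infty$ and $8c_4(G)\le g(\lambda)+o(\lambda^3)$. Then
$$8c_4(G)-g(\lambda)\ge(1-o(1))\big(\lambda^3|\xi|+4\lambda\kappa+4\lambda s+2\Pi\big)+\Theta.$$
\end{lem}

\begin{proof}
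The hypothesis says that
\begin{equation}\label{hyp}
8c_4(G)\le\lambda^4-(6-o(1))\lambda^3.
\end{equation}
In particular $\beta\le\lambda^2$, by Lemma \ref{count}. We proceed through several claims. The first rules out graphs that are close to a book or to a very unbalanced complete bipartite graph.

\begin{claim}\label{c1}
$\liminf Z/\lambda^3>0$.
\end{claim}
\begin{proof}
Suppose that $Z=o(\lambda^3)$ along a subsequence. By Lemma \ref{basic}(i) and (ii),
$$\sum_{uw\in E(F)}(1-x_u)(1-x_w)\le\sum_{uw\in E(F)}x_ux_w=\frac{Z+k}{2\lambda}=o(\lambda^2).$$
Let $H=\{u\in V(G):x_u\ge\frac{29}{30}\}$, $L=V(G)\setminus H$ and $h=|H|$. Then $v\in H$ and $e(L)=o(\lambda^2)$. Every $u\in H\setminus\{v\}$ lies in $U$ and has $y_u\ge\lambda/2$, so $h=o(\lambda)$. For every vertex $u$ of $G$,
\begin{equation}\label{twostep}
\lambda^2x_u=\sum_{w\in N_G(u)}\lambda x_w\le\lambda h+2e(L)+\sum_{w\in N_L(u)}d_H(w).
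\end{equation}

Assume first that $h\ge3$. Summing \eqref{twostep} over $u\in H$ gives $\sum_{w\in L}d_H(w)^2\ge\frac{14}{15}h\lambda^2$. Since $\sum_{w\in L}d_H(w)\le e(G)\le\lambda^2$, we get
$$\sum_{w\in L}d_H(w)(d_H(w)-1)\ge\Big(\frac{14}{15}h-1\Big)\lambda^2\ge\frac9{10}(h-1)\lambda^2.$$
So two vertices of $H$ have on average at least $0.9\lambda^2/h$ common neighbors in $L$, and this number tends to infinity. By convexity,
$$8c_4(G)\ge8\binom h2\binom{0.9\lambda^2/h}2\ge(1.08-o(1))\lambda^4,$$
contrary to \eqref{hyp}.

Hence $h\le2$. For $u\in L$, the last sum in \eqref{twostep} is now at most $2e(L)$, so $\max_{u\in L}x_u=o(1)$. By Lemma \ref{basic}(ii), the average of $x_u+x_w$ over the edges of $F$ is at least $1$. This excludes $h=1$.

Write $H=\{v,u\}$ and $t=1-x_u\le\frac1{30}$. Let $\omega$ be the sum of $x_w+x_{w'}$ over the edges $ww'$ inside $L$, so that $\omega=o(1)e(L)$. We have
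$$k+s=d_ux_u+y_u+\omega,\qquad k\ge d_u+e(L),\qquad s\ge\bar p_ux_u.$$
Together these give $tp_u+\bar p_u+e(L)-\omega\le y_u\le\lambda$. Hence
\begin{equation}\label{book}
tp_u+\bar p_u\le\lambda\qquad\text{and}\qquad\omega=o(\lambda).
\end{equation}
On the other hand,
$$\lambda^2x_u-\lambda\le\lambda y_u=(Ay)_u+p_u\le d_ux_u+\omega+p_u,$$
so $\lambda^2\le p_u+\bar p_u+(p_u+\lambda+\omega)/(1-t)$. With \eqref{book}, this first gives $p_u\ge\lambda^2/3$ and $t\le3/\lambda$, and then
$$\lambda^2\le2p_u+(tp_u+\bar p_u)+\lambda+o(\lambda)\le2p_u+2\lambda+o(\lambda).$$
As $p_u=d_G(u,v)$, we obtain $8c_4(G)\ge4p_u(p_u-1)\ge\lambda^4-(4+o(1))\lambda^3$. This again contradicts \eqref{hyp}.
\end{proof}

By Lemma \ref{basic}, $s\le k\le\lambda^2$ and $Z\le\lambda(k+s)$. Consider any subsequence along which
$$k/\lambda^2\to b,\qquad s/\lambda^2\to c,\qquad Z/\lambda^3\to q.$$
Here $0\le c\le b\le1$, and $q>0$ by Claim \ref{c1}. Put $R(t)=t(2-t)+c(1+2t+c)$.

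\begin{claim}\label{c2}
We have $3q\le R(b)$. Moreover, $\Theta$, $\Pi$ and $\|p\|^2$ are $O(\lambda^3)$.
\end{claim}
\begin{proof}
By Lemma \ref{basic}(iii), $D/\lambda^3\to b$, $\delta\to b/q$ and $\sum_u\bar p_uy_u^2\le\lambda^2s$. Lemma \ref{count} then gives
$$\beta\ge\lambda^2-\frac{2b+c(1+2b+c)}q\,\lambda-o(\lambda).$$
Also $2\delta D=(2b^2/q+o(1))\lambda^3$. Hence \eqref{master} yields
$$8c_4(G)\ge\lambda^4-\Big(\frac{2R(b)}q+o(1)\Big)\lambda^3+2\Pi+\Theta.$$
Compare this with \eqref{hyp}, and recall that $\|p\|^2=\delta D+\Pi$.
\end{proof}

\begin{claim}\label{c3}
Fix $a>\sqrt q$ and let $H=\{u\in U:y_u>a\lambda\}$. Then $\sum_{u\in H}y_u^2=o(\lambda^3)$.
\end{claim}
\begin{proof}
Let $h$ be the vector equal to $y$ on $H$ and to $0$ elsewhere, and put $\alpha=\lambda\|h\|^2/Z\le\lambda$. By \eqref{entry}, $\beta\le\lambda^2$ and Claim \ref{c2},
$$\|Ah\|^2\le h^TPh+O(\lambda^4)\le\frac{\beta\|h\|^4}Z+\sqrt\Theta\,\|h\|^2+O(\lambda^4)\le\alpha^2Z+O(\lambda^{9/2}).$$
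Also $h^TAy=\lambda\|h\|^2-h^Tp=\alpha Z-O(\lambda^3)$. It follows that $\|Ah-\alpha y\|^2=O(\lambda^{9/2})$, and so
$$h^TAh\ge\frac{\lambda\|h\|^4}Z-O(\lambda^{15/4}).$$
But $h^TAh\le y(H)^2\le\|h\|^4/(a\lambda)^2$. Therefore $(q^{-1}-a^{-2}-o(1))\|h\|^4=O(\lambda^{23/4})$, which proves the claim.
\end{proof}

\begin{claim}\label{c4}
$b=\frac12$, $c=0$ and $q=\frac14$.
\end{claim}
\begin{proof}
Let $a$ decrease to $\sqrt q$ so slowly that the conclusion of Claim \ref{c3} still holds. Define $H$ and $h$ as there, and put $L=U\setminus H$. Then $|H|=o(\lambda)$ and $y(H)=o(\lambda^2)$. After passing to a further subsequence we may assume that
$$\lambda^{-3}\sum_{u\in H}\bar p_uy_u\to c_1\in[0,c].$$
Put $b_0=b-c_1$. At least $\bar p(H)-|H|^2\ge(c_1-o(1))\lambda^2$ edges of $F$ meet $H$. Hence $e(L)\le(b_0+o(1))\lambda^2$.

We have $(y-h)^TA(y-h)\ge\theta Z-2\lambda\|h\|^2=(1-o(1))\lambda Z$. So $\lambda(F[L])\ge(1-o(1))\lambda$, and Lemma \ref{stanley} gives $b_0\ge\frac12$.

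Next, $d^Ty=\lambda(k+s)-O(\lambda^2)$ by Lemma \ref{basic}(iii). Also $p^Th\le\|p\|\|h\|=o(\lambda^3)$ and $\sum_{u\in H}(Ay)_u\le\lambda y(H)=o(\lambda^3)$. Consequently,
$$\sum_{uw\in E(F[L])}(y_u+y_w)\ge d^Ty-d^Th-\sum_{u\in H}(Ay)_u=(b_0+c-o(1))\lambda^3.$$
Summing $(a\lambda-y_u)(a\lambda-y_w)\ge0$ over the edges of $F[L]$, we get
$$\theta Z=y^TAy\ge\big(2a(b_0+c)-2a^2b_0-o(1)\big)\lambda^4.$$
In the limit this reads $\sqrt q\ge2(b_0+c)/(1+2b_0)$. Write $b_0=\frac12+t$, where $0\le t\le\frac12$. Then
$$\sqrt q\ge\frac12+\nu,\qquad\text{where }\nu=\frac{c+t/2}{1+t}.$$

Note that $R$ is increasing on $[0,1+c]$. If $c\ge\frac12$, then $\sqrt q\ge\frac23(1+c)$, and so
$$3q-R(b)\ge\tfrac43(1+c)^2-R(1)=\tfrac13(1-c+c^2)>0,$$
contrary to Claim \ref{c2}. Thus $c<\frac12$. It follows that $\nu<\frac12$ and $c=\nu-t(\frac12-\nu)\le\nu$. Since $b\le b_0+c\le1+c$,
$$R(b)\le R(b_0+c)=\tfrac34+t-t^2+3c+2c^2.$$
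Therefore
$$0\ge3q-R(b)\ge3(\nu-c)+3\nu^2-2c^2-t+t^2\ge(\nu-t)^2+t\big(\tfrac12-\nu\big).$$
This forces $t=\nu=0$. Hence $c=0$, $b=\frac12$ and $\frac14\le q\le\frac13R(\frac12)=\frac14$.
\end{proof}

Since the convergent subsequence was arbitrary, the whole sequence satisfies
$$k=(\tfrac12+o(1))\lambda^2,\qquad s=o(\lambda^2),\qquad Z=(\tfrac14+o(1))\lambda^3.$$
Hence also $\xi=o(1)$, $\kappa=o(\lambda^2)$ and $\Pi=O(\lambda^3)$. Put
$$\rho=\lambda-2,\qquad\mathcal E=\lambda^3|\xi|+\lambda\kappa+\lambda s+\Pi.$$
From now on every error is measured against $\mathcal E$, so that no additive error remains.

\begin{claim}\label{c5}
$\lambda^3\xi\ge8\lambda s-o(\mathcal E)$ and $\sigma\le(6+o(1))s/\lambda$.
\end{claim}
\begin{proof}
Let
$$\gamma=|\xi|+\frac{2(\kappa+s+\sqrt\Pi)}{\theta+1},\qquad Y=\frac{\rho+\gamma}2.$$
By Lemma \ref{basic}(iv), $y_u\le Y$ for all $u\in U$. Moreover, $\gamma=o(\lambda)$ and
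$$\lambda\gamma^2=O\big(\lambda\xi^2+(\kappa^2+s^2+\Pi)/\lambda\big)=o(\mathcal E).$$
Since $\sum_u\bar p_uy_u^2\le Y\lambda s$, the bound on $\sigma$ follows.

Summing $(Y-y_u)(Y-y_w)\ge0$ over the edges of $F$ gives $y^TAy\ge2Yd^Ty-2Y^2k$. By Lemma \ref{basic}(ii) and (iii),
$$2d^Ty=D+\lambda k-2e(S)-2e(S,W)+2\lambda s\ge D+\rho k+2\lambda s.$$
Using $y^TAy=\lambda Z-D$ and $D\ge\rho k$, we obtain
\begin{align*}
\lambda Z\xi=2y^TAy-\rho D&\ge2Y(D+\rho k+2\lambda s)-4Y^2k-\rho D\\
&=\gamma(D-2Yk)+4Y\lambda s\ \ge\ -\gamma^2k+2\rho\lambda s.
\end{align*}
Multiplying by $\lambda^2/Z=(4+o(1))/\lambda$ proves the claim.
\end{proof}

We can now finish the proof of Lemma \ref{key}. By Lemma \ref{count} and Claim \ref{c5},
$$\beta^2\ge(\theta^2-1)^2-(12+o(1))\lambda s.$$
Also $2\delta D-4k\ge(2\delta\rho-4)\big(\binom{\theta+1}2+\kappa\big)$. So \eqref{master} gives
$$8c_4(G)\ge\Psi(\theta)+4\lambda\kappa-12\lambda s+2\Pi+\Theta-o(\mathcal E),$$
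where
$$\Psi(t)=(t^2-1)^2+\big((\lambda-t)\rho-2\big)t(t+1)+t^2-1.$$
Here $\Psi(\rho)=(\rho^2-1)(\rho^2+2\rho)=g(\lambda)$, and $\Psi'(t)=(3+o(1))\lambda^3$ for $t$ between $\rho$ and $\theta$. Hence $\Psi(\theta)=g(\lambda)+3\lambda^3\xi+o(\mathcal E)$.

Claim \ref{c5} gives both $\lambda^3\xi\ge\lambda^3|\xi|-o(\mathcal E)$ and $2\lambda^3\xi\ge16\lambda s-o(\mathcal E)$. Therefore
$$8c_4(G)-g(\lambda)\ge\lambda^3|\xi|+4\lambda\kappa+4\lambda s+2\Pi+\Theta-o(\mathcal E),$$
as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first show that an admissible graph with $\lambda$ sufficiently large and $8c_4(G)\le g(\lambda)$ is isomorphic to some $Q_r$. If not, there is a sequence of exceptions with $\lambda\to\infty$. By Lemma \ref{key}, its members eventually satisfy $\xi=\kappa=s=0$.

Since $y$ is positive, $s=0$ means that $W=\varnothing$. Since $\kappa=0$, equality holds throughout
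$$k\ge e(F)\ge\binom{\lambda(F)+1}2\ge\binom{\theta+1}2.$$
So $F$ is complete by Lemma \ref{stanley}, and $\lambda(F)=\theta=\lambda-2$. Thus $r=\lambda$ is an integer, and $U\cup\{v\}$ spans $K_r$. All other vertices are leaves adjacent to $v$, and $e(G)=r^2$ by Lemma \ref{basic}(ii). Hence $G\cong Q_r$, a contradiction.

Together with Proposition \ref{pine}, this proves the theorem for connected graphs. Now let $G$ be disconnected, and take a component $G_1$ with $\lambda(G_1)=\lambda(G)$. Then $e(G_1)<m\le\lambda(G_1)^2$. So $G_1$ is admissible and is not any $Q_r$, and therefore $8c_4(G)\ge8c_4(G_1)>g(\lambda(G))$. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{third} and \ref{square}}\label{sec4}

\subsection{The constructions}
We begin with a clique and one partially joined vertex, the graph that maximizes the spectral radius for a given size \cite{R88}. We then add pendant edges, and one more vertex to absorb a rounding error.

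\begin{pro}\label{upper}
We have $8f(m)\le g(\sqrt m)+\varphi(\sqrt m)\,m+O(m^{3/4})$. Moreover, $f(r^2)\le3\binom r4+r-2$ for $r\ge3$.
\end{pro}
\begin{proof}
Write $\ell=\sqrt m=n+t^2$, where $n$ is an integer and $0\le t<1$. Start with $K_n$ and a vertex $v$ in it. Add a vertex $u$ joined to $v$ and to a set $X$ of $i$ other clique vertices. Add a vertex $u'$ joined to $v$ and to $j$ other clique vertices. Finally, add pendant edges at $v$ until the graph $G$ has $m$ edges.

For $c\ge0$ define a vector $z$ as follows. Let $z_v=1$, let $z=\frac12+c$ on $X$, and let $z=\frac12$ on the rest of the clique. For $w$ outside the clique, let $z_w=z(N_G(w))/\ell$. Then $\lambda(G)>\ell$ whenever the quantity
$$\Phi=\ell z^TA(G)z-\ell^2\|z\|^2=\sum_{ww'\in E(G)}(2\ell z_wz_{w'}-1)-\ell^2\sum_{w\ne v}z_w^2$$
is positive.

A vertex $w$ outside the clique, together with its edges, contributes $z(N_G(w))^2-d_G(w)$ to $\Phi$. This is $0$ for a leaf, at least $j^2/4$ for $u'$, and $i^2/4+ci(i+2)+c^2i^2$ for $u$. The clique contributes
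$$-\tfrac14(n-1)(\ell-2)t^2-ci\ell t^2-c^2i\ell(\ell+1-i).$$

If $m=r^2$, take $i=1$ and $j=c=0$. Then $\Phi=\frac14$ and $c_4(G)=3\binom r4+r-2$.

In general, put $B=t^2n^2-(3t^2+t^3-2t^4)n$, and take
$$c=\frac t{2n},\qquad i=\lfloor\sqrt B\rfloor,\qquad j=\Big\lceil\big(B-i^2+\sqrt n\big)^{1/2}\Big\rceil.$$
For large $n$ we have $0\le B<(n-1)^2$, $i=tn+O(1)$ and $j=O(\sqrt n)$. Also $B+\sqrt n\le i^2+j^2\le B+O(\sqrt n)$. Adding up the contributions gives $4\Phi\ge i^2+j^2-B-O(1)>0$.

At most $\binom{j+1}2$ of the 4-cycles contain both $u$ and $u'$. Hence
\begin{align*}
8c_4(G)&=g(n)+4(n-2)(i^2+i+j^2+j)+O(n)\\
&=g(n)+4t^2n^3+(4t-20t^2-4t^3+8t^4)n^2+O(n^{3/2}).
\end{align*}
On the other hand, $g(\ell)=g(n)+4t^2n^3+(6t^4-18t^2)n^2+O(n)$. The difference of the two coefficients of $n^2$ is $4t-2t^2-4t^3+2t^4=\varphi(t^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{third}}
We need two properties of $\varphi$.

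\begin{lem}\label{phi}
We have $\varphi(a+b)\le\varphi(a)+\varphi(b)$ for all real $a,b$, and $\varphi(-a)\le2a$ for $a\ge0$.
\end{lem}
\begin{proof}
On $(0,1)$ we have $\varphi''(\tau)=4-\tau^{-3/2}-3\tau^{-1/2}<0$. So $\varphi$ is concave on $[0,1]$, and it vanishes at both ends. We may assume that $a,b\in[0,1]$. If $a+b\le1$, the first inequality follows from concavity. If $a+b>1$, apply the same argument to $\tau\mapsto\varphi(1-\tau)$ at $1-a$ and $1-b$. The second inequality holds because the left derivative of $\varphi$ at $1$ is $-2$.
\end{proof}

By Proposition \ref{upper}, it remains to prove that $8f(m)\ge g(\sqrt m)+\varphi(\sqrt m)m-o(m)$. Take a graph attaining $f(m)$, and let $G$ be a component of it with the largest spectral radius $\lambda$. Then $G$ is admissible. By the proof of Theorem \ref{main} and by Proposition \ref{upper},
$$g(\sqrt m)\le g(\lambda)\le8c_4(G)\le g(\sqrt m)+O(m).$$
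Hence $\lambda=\sqrt m+o(1)$. Lemma \ref{key} gives $\xi=O(1/\lambda)$, $\kappa=O(\lambda)$, $s=O(\lambda)$, $\Pi=O(\lambda^2)$ and
\begin{equation}\label{cost}
8c_4(G)-g(\lambda)\ge4\lambda\kappa+\Theta-o(\lambda^2).
\end{equation}

It follows that $k=\frac12\lambda^2+O(\lambda)$ and $Z=D/\delta=\frac14\lambda^3+O(\lambda^2)$. By Lemma \ref{basic}(iv), there is $Y=\frac12\lambda+O(1)$ such that all entries of $z=y/Y$ lie in $(0,1]$. Both $z(U)$ and $\|z\|^2$ equal $\lambda+O(1)$, so
\begin{equation}\label{nearone}
\sum_{u\in U}z_u(1-z_u)=O(1).
\end{equation}
The vector $Az-\theta z=(\delta y-p)/Y$ is orthogonal to $z$, and its entries are $O(1)$.

Fix $\eta\in(0,\frac12)$. Below, the constants in $O_\eta(\cdot)$ may depend on $\eta$, while those in $O(\cdot)$ do not. Let
$$C=\{u:z_u\ge1-\eta\},\qquad T=\{u:\eta\le z_u<1-\eta\},\qquad\zeta=z-\one_C,\qquad n=|C|.$$
By \eqref{nearone}, the quantities $\sum_u|\zeta_u|$, $|T|$ and $n-\lambda$ are all $O_\eta(1)$, and $\|\zeta\|^2=\sum_{u\in T}z_u^2+O(\eta)$. In particular,
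\begin{equation}\label{degC}
d_C(u)=(Az)_u-(A\zeta)_u=\lambda z_u+O_\eta(1)\qquad(u\in U).
\end{equation}
Define $\mu\ge0$ by $e(C)=\binom n2-\mu n$.

\begin{claim}\label{c6}
We have
\begin{align*}
\theta&=n-1-2\mu+\sum_{u\in T}z_u^2+O(\eta)+o(1),\\
\kappa/\lambda&\ge\mu+\sum_{u\in T}z_u(1-z_u)-O(\eta)-o(1).
\end{align*}
\end{claim}
\begin{proof}
We compute
$$2e(C)=(z-\zeta)^TA(z-\zeta)=\theta\|z\|^2-2\theta\zeta^Tz+O_\eta(1)=\theta(n-\|\zeta\|^2)+O_\eta(1).$$
Dividing by $n$ gives the first formula, and shows that $\mu=O_\eta(1)$. By \eqref{degC},
$$k\ge e(F)\ge\binom n2-\mu n+\lambda z(T)-O_\eta(1).$$
Also $\binom{\theta+1}2=\binom n2+\lambda(\theta+1-n)+O_\eta(1)$. Subtracting gives the second formula.
\end{proof}

\begin{claim}\label{c7}
$\Theta\ge2\lambda^2\sum_{u\in T}z_u^2(1-z_u)^2-O_\eta(\lambda)$.
\end{claim}
\begin{proof}
We have $\Theta=\|M\|^2$, where $M=P-\beta'zz^T$ and $0\le\beta'=\beta/\|z\|^2\le\lambda+O(1)$. Note that $|W\cap C|\le2s/Y=O(1)$ and $\bar p(C)\le2\lambda s/Y=O(\lambda)$.

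For $u\in T$ we have $p_u\ge d_C(u)-O(1)$, so $M_{uu}\ge\lambda z_u(1-z_u)-O_\eta(1)$ by \eqref{degC}. These diagonal entries supply half of the claimed bound.

The other half comes from the $C\times C$ block $M_C$. For $u\in T$, let $\chi_u$ be the vector supported on $C$ with entries $A_{uw}-d_C(u)/n$ for $w\in C$. Its entries lie in $[-1,1]$ and sum to $0$. Therefore
$$z^T\chi_u=\zeta^T\chi_u=O_\eta(1),\qquad(A\chi_u)_{u'}=\chi_{u'}^T\chi_u\quad(u'\in T).$$
By \eqref{degC}, $\|\chi_u\|^2=\lambda z_u(1-z_u)+O_\eta(1)$. From the definition of $P$,
$$\sum_{w,w'\in C}\big|P_{ww'}-(A^2)_{ww'}\big|\le2n|W\cap C|+\bar p(C)+n=O_\eta(\lambda).$$
Consequently,
$$\chi_u^TM\chi_u\ge\|A\chi_u\|^2-O_\eta(\lambda)\ge\sum_{u'\in T}(\chi_{u'}^T\chi_u)^2-O_\eta(\lambda).$$
Put $K=\sum_{u\in T}\chi_u\chi_u^T$. Summing over $u\in T$ gives $\operatorname{tr}(MK)\ge\|K\|^2-O_\eta(\lambda)$. Hence
$$\|M_C\|^2\ge2\operatorname{tr}(MK)-\|K\|^2\ge\|K\|^2-O_\eta(\lambda)\ge\sum_{u\in T}\|\chi_u\|^4-O_\eta(\lambda).\qedhere$$
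\end{proof}

Observe that $4t(1-t)+2t^2(1-t)^2=\varphi(t^2)$ for $t\in[0,1]$. Combining \eqref{cost}, Claims \ref{c6} and \ref{c7}, and Lemma \ref{phi}, we obtain
\begin{align*}
\frac{8c_4(G)-g(\lambda)}{\lambda^2}&\ge4\mu+\sum_{u\in T}\varphi(z_u^2)-O(\eta)-o(1)\\
&\ge\varphi\Big(\sum_{u\in T}z_u^2-2\mu\Big)-O(\eta)-o(1).
\end{align*}
By Claim \ref{c6} and $\theta=\sqrt m-2+o(1)$, the argument of $\varphi$ is congruent to $\sqrt m+O(\eta)+o(1)$ modulo $1$. Since $\varphi$ is uniformly continuous and $\eta$ is arbitrary, the theorem follows. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{square}}
The upper bound is in Proposition \ref{upper}. Suppose that the lower bound fails for infinitely many $r$. Passing to components, we obtain admissible graphs $G$ with $\lambda>r$ and $c_4(G)<3\binom r4+r-2$. Then
$$g(r)<g(\lambda)\le8c_4(G)<g(r)+8r,$$
so $\lambda=r+O(r^{-2})$. Lemma \ref{key} gives $\xi=O(r^{-2})$, $\kappa=O(1)$ and $s=O(1)$. Writing $\theta_1=\lambda(F)$, we have
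$$\theta_1\ge r-2-O(r^{-2}),\qquad e(F)\le\binom{r-1}2+O(1).$$
By Lemma \ref{stanley}, $\theta_1=r-2+O(1/r)$.

We first find a large clique. Let $\psi$ be a nonnegative eigenvector of $F$ for $\theta_1$, with largest entry $\psi_u=1$. Then
$$\theta_1^2+\theta_1=\sum_{w\in N_F(u)\cup\{u\}}(A\psi)_w\le\theta_1\psi(U)=d^T\psi\le2e(F).$$
Hence $\psi(U)=r-1+O(1/r)$ and $\sum_wd_w(1-\psi_w)=O(1)$. As $d_w\ge\theta_1\psi_w$, we also get $\sum_w\psi_w(1-\psi_w)=O(1/r)$.

It follows that $C=\{w:\psi_w\ge\frac12\}$ has exactly $r-1$ vertices. The number $j$ of edges of $F$ not inside $C$ is $O(1)$, and $\psi_w=O(1/r)$ outside $C$. Restricting $\psi$ to $C$ gives $\lambda(F[C])\ge\theta_1-O(r^{-2})$. By Lemma \ref{stanley}, $e(C)\ge\binom{r-1}2-O(1/r)$, so $C$ is a clique.

By Lemma \ref{basic}(ii),
\begin{equation}\label{last}
\sum_{uw\in E(F)}(x_u+x_w)\ge e(F)=\binom{r-1}2+j.
\end{equation}
Thus $x(C)\ge r/2-O(1)$. A vertex of $C\cap W$ would give $s\ge x(C)-1$, which is impossible. So $C\cup\{v\}$ spans $K_r$. No other vertex has two neighbors in this clique, since it would lie on $r-2$ further 4-cycles.

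Every $w\in U\setminus C$ has bounded degree, so $x_w=O(1/r)$. Let $\Sigma$ be the sum of $x_w$ over the edges $uw$ of $F$ with $u\in C$ and $w\notin C$. Summing the eigenvalue equations over $C$ gives
$$(\lambda-r+2)\,x(C)=r-1+\Sigma,\qquad\text{so}\qquad x(C)<\frac{r-1+\Sigma}2.$$
As $\Sigma=O(1/r)$, the eigenvalue equation gives $x_u\le\frac12+o(1)$ for each $u\in C$. A vertex $w$ counted in $\Sigma$ has one neighbor in $C$ and is not adjacent to $v$. Hence $\lambda x_w\le\frac12+o(1)$, and so $r\Sigma\le(\frac12+o(1))j$. Therefore
$$\sum_{uw\in E(F)}(x_u+x_w)\le(r-2)x(C)+\big(\tfrac12+o(1)\big)j<\binom{r-1}2+\big(\tfrac34+o(1)\big)j.$$
This contradicts \eqref{last}. \hfill$\blacksquare$

\section{Concluding remarks}\label{sec5}
Theorem \ref{main} is proved only for large $m$. Lemmas \ref{basic} and \ref{count} hold for all admissible graphs, but Claims \ref{c1}--\ref{c5} are asymptotic, and we have not extracted an explicit threshold from them. We believe that none is needed beyond the obvious one, although we were unable to prove this.

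\begin{conj}
Theorem \ref{main} holds for every $m\ge9$.
\end{conj}

This would contain Nikiforov's theorem \cite{N09} together with its range. Indeed, $3\binom{\sqrt m}4$ is positive for $m\ge10$, while $Q_3$ is a $C_4$-free graph with $9$ edges and spectral radius $3$.

For general $m$, the construction in Proposition \ref{upper} has an error term $O(m^{3/4})$, which comes from approximating a real number by a sum of two squares. Our lower bound has error $o(m)$.

\begin{prob}
Can the error term in Theorem \ref{third} be replaced by $O(m^{3/4})$?
\end{prob}

\end{document}
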